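\documentclass{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\bbb}{\boldsymbol{\beta}}
\newcommand{\yyy}{\boldsymbol{\eta}}
\newcommand{\ttt}{\boldsymbol{\theta}}
\newcommand{\eee}{\boldsymbol{\varepsilon}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\GG}{\boldsymbol{G}}
\newcommand{\VVh}{\boldsymbol{V}\!_h}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{meth}{Method}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assu}{Assumption}[section]

\title{Locking of the MITC4 plate element and of four- and eight-node
solid elements on regular meshes}
\author{Claude}
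\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The MITC4 plate element is shown to lock on shape regular quadrilateral
meshes. Its worst case error is of order $h+\min\{1,h^2/t\}$, and on an
explicit sequence of trapezoidal meshes it fails to converge, for every
nonzero load, when the thickness $t$ is $O(h^2)$. On randomly perturbed
square meshes, optimal convergence is proved uniformly in $t$. In nearly
incompressible elasticity, every stable four-node or eight-node element
that passes the patch test is shown to lock. In three dimensions there is
one sequence of almost cubic meshes on which the discrete solutions,
among them the $Q_1$--$P_0$ Stokes velocities, tend to zero for all loads.
\end{abstract}

\section{Introduction}

Thin plates are usually computed with Reissner--Mindlin elements, for
which continuous shape functions suffice. Such an element should converge
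uniformly in the thickness $t$, and hence also in the Kirchhoff limit.
Beir\~ao da Veiga, Niiranen and Stenberg \cite{BNS} examined this limit,
with emphasis on free boundaries, and built their Kirchhoff elements on a
stabilized formulation. The standard element of engineering codes, the
four-node MITC4 element of Bathe and Dvorkin \cite{BD}, has no
stabilization, but it too is generally regarded as free from locking.

This has been proved for rectangular meshes \cite{BB} and for meshes
obtained by two uniform refinements of a quadrilateral mesh \cite{DHHLR}.
The restriction is inherited from the $Q_1$--$P_0$ element for
incompressible media. That element violates the inf-sup condition, and yet
its velocities converge on rectangular meshes \cite{JP,Pi} and on suitable
macroelement meshes \cite{PS,St}. Computations have suggested that such
conditions are only technical, cf.\ \cite{DHHLR}. To our knowledge, it has
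not been decided for either element whether it converges on general shape
regular meshes.

We show that neither does. For the clamped plate, we bound the MITC4 error
by $C(h+\min\{1,h^2/t\})$ on all regular meshes, and we give one sequence
of trapezoidal meshes on which the second term is attained for every
nonzero load. If the load is uniform and $t/h^2\to0$, the computed
deflection on these meshes tends to zero. For any smooth load, this
complete locking occurs on arbitrarily small perturbations of the square
mesh. On the other hand, we prove that random perturbations of a fixed
relative size give the optimal order in the mean, which is in line with
the good record of the element.

In elasticity the obstruction applies to every stable element which has
only vertex displacements as unknowns and passes the patch test. It is
strongest in three dimensions, where one sequence of almost cubic meshes
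produces complete locking for all loads at once.

Our starting point is the known fact that distorting a square mesh can
turn the checkerboard pressure mode into an extra constraint on the
velocity \cite{SGLG,BF}. The new observation is that, when the distortion
is itself a slowly varying checkerboard, the extra constraints survive in
the limit $h\to0$. This differs from two familiar effects of trapezoids.
MacNeal's theorem \cite{Ma} concerns the in-plane bending of tapered
elements and is severe for large aspect ratios. The loss of order found in
\cite{ABF} does not affect the $H^1$-approximation by bilinear functions.

Sections \ref{sec:problem} and \ref{sec:method} recall the plate problem
and the element. The upper and lower bounds are derived in Section
\ref{sec:bounds}, random meshes are treated in Section \ref{sec:random},
and elasticity in Section \ref{sec:elast}.

\section{The plate bending problem}
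\label{sec:problem}
\setcounter{equation}{0}

Let the midsurface $\Omega\subset\R^2$ be a convex polygon, clamped along
its whole boundary. We use the scaling of \cite{BNS} and set
\[
a(\bbb,\yyy)=\frac16\Big\{(\eee(\bbb),\eee(\yyy))
+\frac{\nu}{1-\nu}(\ddiv\bbb,\ddiv\yyy)\Big\},
\]
where $\eee$ is the symmetric gradient and $0\le\nu\le1/2$. By Korn's
inequality, $a$ is coercive on $[H^1_0(\Omega)]^2$. For $0<t\le1$ and
$f\in L^2(\Omega)$, the deflection $w\in H^1_0(\Omega)$, the rotation
$\bbb\in[H^1_0(\Omega)]^2$ and the shear force $\q$ are determined by
\begin{equation}
\label{RM}
a(\bbb,\yyy)+(\q,\nabla v-\yyy)=(f,v),\qquad \q=t^{-2}(\nabla w-\bbb),
\end{equation}
for all $(v,\yyy)\in H^1_0(\Omega)\times[H^1_0(\Omega)]^2$. The Kirchhoff
deflection $w_0\in H^2_0(\Omega)$ solves
\begin{equation}
\label{KL}
a(\nabla w_0,\nabla v)=(f,v)\qquad\forall v\in H^2_0(\Omega).
\end{equation}
We need two classical results \cite{AF,BF}. With $C$ independent of $t$,
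\begin{equation}
\label{reg}
\|w\|_2+\|\bbb\|_2+\|\q\|_0+t\|\q\|_1\le C\|f\|_0,
\end{equation}
and
\begin{equation}
\label{limit}
\|w-w_0\|_1+\|\bbb-\nabla w_0\|_1\to0\qquad\text{as }t\to0.
\end{equation}
Throughout, $\rot\yyy=\partial_x\eta_2-\partial_y\eta_1$ and
$\Box=\partial_x^2-\partial_y^2$. The constants $C$ never depend on the
thickness or on the mesh size.

\section{The finite element formulation}
\label{sec:method}
\setcounter{equation}{0}

Let $\mathcal C_h$ be a conforming mesh of convex quadrilaterals $K$ with
diameters $h_K\le Ch$. The family of meshes is assumed to be {\em regular}:
any three vertices of $K$ span a triangle of area at least $h_K^2/C$. With
$F_K$ the bilinear map from the unit square onto $K$, we define
\begin{gather*}
W_h=\{v\in H^1_0(\Omega)\mid v\circ F_K\text{ is bilinear }
\forall K\in\mathcal C_h\},\qquad \VVh=[W_h]^2,\\
\boldsymbol\Gamma(K)=\big\{\rr\mid DF_K^T(\rr\circ F_K)\in
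\operatorname{span}\{(1,0),(\hat y,0),(0,1),(0,\hat x)\}\big\}.
\end{gather*}
The reduction operator $R_h$ is given by
$R_h\yyy_{|K}\in\boldsymbol\Gamma(K)$ and
$\int_e(R_h\yyy-\yyy)\cdot\s=0$ for each edge $e$ of $K$, where $\s$ is
the unit tangent. By $I_h$ we denote the nodal interpolation and by
$\Pi_h$ the $L^2$-projection onto the piecewise constants.

The following properties are standard, see, e.g., \cite{DHHLR}. On each
element, the gradients of functions in $W_h$ belong to
$\boldsymbol\Gamma(K)$, and $R_h\nabla v=\nabla I_hv$ for
$v\in H^2(\Omega)$. Moreover,
\begin{gather}
\|v-I_hv\|_{0,K}+h_K|v-I_hv|_{1,K}\le Ch_K^2|v|_{2,K},\label{Ih}\\
\|\yyy-R_h\yyy\|_{0,K}\le Ch_K|\yyy|_{1,K},\label{Rh}
\end{gather}
and, by scaling, for $v\in W_h$ and $\rr\in\boldsymbol\Gamma(K)$,
\begin{equation}
\label{scal}
h_K\max_K|v|\le C\|v\|_{0,K},\qquad
\max_Kv-\min_Kv\le C|v|_{1,K},\qquad
\Big|\int_e\rr\cdot\s\Big|\le C\|\rr\|_{0,K}.
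\end{equation}

\begin{meth}[MITC4]
\label{mitc}
Find $(w_h,\bbb_h)\in W_h\times\VVh$ such that, with
$\q_h=t^{-2}(\nabla w_h-R_h\bbb_h)$,
\begin{equation}
\label{disc}
a(\bbb_h,\yyy)+(\q_h,\nabla v-R_h\yyy)=(f,v)
\qquad\forall(v,\yyy)\in W_h\times\VVh.
\end{equation}
\end{meth}

From (\ref{disc}), (\ref{Rh}) and the definition of $\q_h$ we get
\begin{equation}
\label{energy}
a(\bbb_h,\bbb_h)+t^2\|\q_h\|_0^2=(f,w_h),\qquad
\|\nabla w_h-\bbb_h\|_0\le Ch\|\bbb_h\|_1+t^2\|\q_h\|_0.
\end{equation}
Hence the discrete solution exists, is unique, and satisfies
\begin{equation}
\label{stab}
\|w_h\|_1+\|\bbb_h\|_1+t\|\q_h\|_0\le C\|f\|_0.
\end{equation}
Since $\int_K\rot\bbb_h=\int_{\partial K}R_h\bbb_h\cdot\s
=-t^2\int_{\partial K}\q_h\cdot\s$, we also have
\begin{equation}
\label{rotb}
h_K\|\Pi_h\rot\bbb_h\|_{0,K}\le Ct^2\|\q_h\|_{0,K}.
\end{equation}
The error will be measured by
\[
\err=\|w-w_h\|_1+\|\bbb-\bbb_h\|_1+t\|\q-\q_h\|_0.
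\]

\section{A-priori error estimates}
\label{sec:bounds}
\setcounter{equation}{0}

\subsection{Upper bound}

The first lemma is the argument of Dur\'an and Liberman \cite{DL}.

\begin{lemma}
\label{strang}
Let $(\tilde w,\tilde\bbb)\in W_h\times\VVh$ and
$\tilde\q=t^{-2}(\nabla\tilde w-R_h\tilde\bbb)$. Then
\[
\err\le C\big(\|\bbb-\tilde\bbb\|_1+t\|\q-\tilde\q\|_0+h\|f\|_0\big).
\]
\end{lemma}

\begin{proof}
We subtract (\ref{disc}) from (\ref{RM}), with $v=\tilde w-w_h$ and
$\yyy=\tilde\bbb-\bbb_h$. As $\nabla v-R_h\yyy=t^2(\tilde\q-\q_h)$, this
gives
\[
a(\yyy,\yyy)+t^2\|\tilde\q-\q_h\|_0^2
=a(\tilde\bbb-\bbb,\yyy)+t^2(\tilde\q-\q,\tilde\q-\q_h)+(\q,\yyy-R_h\yyy).
\]
By (\ref{reg}) and (\ref{Rh}), the last term is at most
$Ch\|f\|_0\|\yyy\|_1$. This bounds the errors in the rotation and the
shear force. For the deflection we use (\ref{Rh}), (\ref{stab}) and
$\nabla(w-w_h)=(\bbb-\bbb_h)+(\bbb_h-R_h\bbb_h)+t^2(\q-\q_h)$.
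\end{proof}

\begin{theorem}
\label{upper}
On every regular family of meshes,
\[
\err\le C\big(h+\min\{1,h^2/t\}\big)\|f\|_0.
\]
\end{theorem}

\begin{proof}
By (\ref{reg}) and (\ref{stab}), $\err\le C\|f\|_0$. Next we take
$\tilde w=I_hw$ and $\tilde\bbb=I_h\bbb$, so that
$\tilde\q=R_h\q+t^{-2}R_h(\bbb-I_h\bbb)$. From (\ref{Ih}) and (\ref{Rh}),
\[
t\|\q-\tilde\q\|_0\le Cht\|\q\|_1+Ct^{-1}h^2\|\bbb\|_2,
\]
and Lemma \ref{strang} with (\ref{reg}) completes the proof.
\end{proof}

\subsection{Lower bound}
\label{sec:lower}

We now show that the term $h^2/t$ is really present. From here on,
$\Omega=(0,1)^2$, $h=1/N$ and $Z_{ij}=(ih,jh)$ for $0\le i,j\le N$. We move
the grid points to nodes $P_{ij}$ with $|P_{ij}-Z_{ij}|\le h/10$, in such a
way that a point on a side of $\Omega$ stays on that side. The piecewise
bilinear map $Z_{ij}\mapsto P_{ij}$ differs from the identity by a map with
Lipschitz constant at most $\sqrt2/5$. Hence all these meshes form a
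regular family. The element with the lower left vertex $P_{ij}$ is denoted
by $K_{ij}$, and $Z_K$ is the center of the grid square corresponding to
$K$.

The four neighbours of an interior node $P$, and the four elements around
it, are labelled by the points of the compass. If $P_1,\dots,P_4$ are the
vertices of $K$ in counterclockwise order, then
\[
\int_K\rot\yyy=\int_{\partial K}\yyy\cdot\s
=\frac12\sum_{m=1}^4\yyy(P_m)\cdot(P_{m+1}-P_{m-1})
\qquad\forall\yyy\in\VVh,
\]
because $\yyy$ is linear on the edges. For a piecewise constant $p$ we
therefore have, summing over the interior nodes,
\begin{equation}
\label{nodal}
(p,\rot\yyy)=\sum_P\GG_P(p)\cdot\yyy(P),
\end{equation}
where
\begin{equation}
\label{G}
\begin{split}
2\GG_P(p)={}&(p_{\rm NE}-p_{\rm SE})P_{\rm E}
+(p_{\rm NW}-p_{\rm NE})P_{\rm N}\\
&+(p_{\rm SW}-p_{\rm NW})P_{\rm W}+(p_{\rm SE}-p_{\rm SW})P_{\rm S}.
\end{split}
\end{equation}

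We call a field $\cc\in[C^\infty(\bar\Omega)]^2$ {\em admissible} if
$|\cc|\le1$ and $\cc$ is tangential on each side of $\Omega$. For such a
field and $0<\delta\le1/10$, the mesh $\mathcal C_h(\cc,\delta)$ is defined
by
\begin{equation}
\label{mesh}
P_{ij}=Z_{ij}+(-1)^{i+j}\,\delta h\,\cc(Z_{ij}).
\end{equation}
Our main example, for which all the elements are trapezoids, is
\begin{equation}
\label{cstar}
\cc_*(x,y)=\big(10\,x(1-x)(1-2x),\,0\big).
\end{equation}

Let $\sigma_K=(-1)^{i+j}$ for $K=K_{ij}$. The diagonals of $K$ are, up to
$O(\delta h^3)$,
\[
h(1,1)+\sigma_K\delta h^2(\partial_x\cc+\partial_y\cc)(Z_K)
\quad\text{and}\quad
h(-1,1)+\sigma_K\delta h^2(\partial_x\cc-\partial_y\cc)(Z_K).
\]
Taking half of their cross product, we obtain
\begin{equation}
\label{area}
|K|=h^2+\sigma_K\delta h^3\tau(Z_K)+O(\delta h^4),\qquad
\tau=\partial_yc_1+\partial_xc_2.
\end{equation}

For a weight $\phi\in C^\infty(\bar\Omega)$ we introduce the functional
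\[
L_h^\phi(\yyy)=\frac1{\delta h}\sum_K\sigma_K\,\phi(Z_K)\int_K\rot\yyy,
\qquad\yyy\in\VVh.
\]
Clearly
\begin{equation}
\label{Ltriv}
|L_h^\phi(\yyy)|\le C(\delta h)^{-1}\|\Pi_h\rot\yyy\|_0.
\end{equation}
The next lemma shows that, in spite of the factor $1/h$, this functional
is bounded in $H^1$, and that it does not vanish in the limit on
interpolated gradients.

\begin{lemma}
\label{key}
On the meshes $\mathcal C_h(\cc,\delta)$ it holds, for all $\yyy\in\VVh$,
\begin{gather}
|L_h^1(\yyy)+(\Box\cc,\yyy)|\le Ch\|\yyy\|_1,\label{key1}\\
|L_h^\phi(\yyy)|\le C\delta^{-1}\|\yyy\|_1,\label{key2}
\end{gather}
with $C$ depending only on $\cc$ and $\phi$. For fixed $\delta$ and
$v\in C_0^\infty(\Omega)$,
\begin{equation}
\label{key3}
\lim_{h\to0}L_h^\phi(I_h\nabla v)=(\ddiv(\phi\cc),\Box v).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1.} Let $p_{|K}=\sigma_K\phi(Z_K)$, and consider an interior node
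$P=P_{ij}$, with $Z=Z_{ij}$ and $\sigma=(-1)^{i+j}$. Let $\phi_{\rm E}$ be
the mean of $\phi(Z_K)$ over the two elements containing the edge
$PP_{\rm E}$, let $\cc_{\rm E}=\cc(Z_{i+1,j})$, and use the same notation
for the other directions. Then
$\phi_{\rm E}+\phi_{\rm W}=\phi_{\rm N}+\phi_{\rm S}$, and (\ref{G}) and
(\ref{mesh}) give
\begin{equation}
\label{Gphi}
\begin{split}
\GG_P(p)&=\sigma\,(\phi_{\rm E}P_{\rm E}+\phi_{\rm W}P_{\rm W}
-\phi_{\rm N}P_{\rm N}-\phi_{\rm S}P_{\rm S})\\
&=\sigma h\,(\phi_{\rm E}-\phi_{\rm W},\ \phi_{\rm S}-\phi_{\rm N})
-\delta h\,(\phi_{\rm E}\cc_{\rm E}+\phi_{\rm W}\cc_{\rm W}
-\phi_{\rm N}\cc_{\rm N}-\phi_{\rm S}\cc_{\rm S}).
\end{split}
\end{equation}

{\em Step 2.} For $\phi=1$ this reads
$\GG_P(p)=-\delta h^3(\Box\cc(Z)+O(h^2))$. By (\ref{scal}) and
(\ref{area}),
\[
\big|h^2\,\Box\cc(Z_{ij})\cdot\yyy(P_{ij})-(\Box\cc,\yyy)_{K_{ij}}\big|
\le Ch^2\|\yyy\|_{1,K_{ij}}.
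\]
We sum over the elements and use $\sum_K\|\yyy\|_{1,K}\le h^{-1}\|\yyy\|_1$.
Since $\yyy$ vanishes at the boundary nodes, (\ref{nodal}) yields
(\ref{key1}).

{\em Step 3.} For a general $\phi$, the coefficients in the last bracket of
(\ref{Gphi}) add up to zero, and $\phi_{\rm E}-\phi_{\rm W}$ and
$\phi_{\rm N}-\phi_{\rm S}$ are $O(h)$. A Taylor expansion of $\cc$ at $Z$
then shows that the bracket is $O(h^2)$. Thus
\[
\GG_P(p)=\sigma h^2(\partial_x\phi,-\partial_y\phi)(Z)+O(h^3).
\]
The remainder contributes at most $C\delta^{-1}\|\yyy\|_0$ to
$L_h^\phi(\yyy)$. Let
$b_{ij}=(\partial_x\phi,-\partial_y\phi)(Z_{ij})\cdot\yyy(P_{ij})$. These
numbers vanish on the boundary, so the main term equals
\[
\frac h\delta\sum_{i,j}(-1)^{i+j}b_{ij}
=\frac h{2\delta}\sum_{i,j=0}^{N-1}(-1)^{i+j}(b_{ij}-b_{i+1,j}).
\]
By (\ref{scal}), $|b_{ij}-b_{i+1,j}|\le C\|\yyy\|_{1,K_{ij}}$, and
(\ref{key2}) follows.

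{\em Step 4.} On an edge with the edge vector $\boldsymbol e$, the error
formula for the trapezoidal rule gives
\[
\int_e(I_h\nabla v-\nabla v)\cdot\s
=\frac1{12}\partial_{\boldsymbol e}^3v(Z_K)+O(h^4),\qquad
\partial_{\boldsymbol e}=\boldsymbol e\cdot\nabla .
\]
With $\dd=2\sigma_K\delta\,\cc(Z_K)$, the counterclockwise edge vectors of
$K$ are, up to $O(h^2)$, equal to $h$ times $(1,0)-\dd$, $(0,1)+\dd$,
$(-1,0)-\dd$ and $(0,-1)+\dd$. Furthermore,
\[
(\partial_x-\partial_{\dd})^3+(\partial_y+\partial_{\dd})^3
+(-\partial_x-\partial_{\dd})^3+(-\partial_y+\partial_{\dd})^3
=-6\,\partial_{\dd}\Box .
\]
As $\int_{\partial K}\nabla v\cdot\s=0$, we conclude that
\[
\int_K\rot I_h\nabla v=-\sigma_K\delta h^3\,(\cc\cdot\nabla\Box v)(Z_K)+O(h^4).
\]
Hence $L_h^\phi(I_h\nabla v)$ tends to $-(\phi\cc,\nabla\Box v)$, which is
(\ref{key3}).
\end{proof}

It follows that no nonzero gradient can be approximated by discrete fields
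whose elementwise circulations are small.

\begin{lemma}
\label{obstruction}
Let $\delta$ be fixed and let $0\ne\psi\in H^2_0(\Omega)$. There is
$\gamma>0$ such that, on the meshes $\mathcal C_h(\cc_*,\delta)$ with $h$
sufficiently small,
\[
\|\nabla\psi-\yyy\|_1+h^{-1}\|\Pi_h\rot\yyy\|_0\ge\gamma
\qquad\forall\yyy\in\VVh.
\]
\end{lemma}

\begin{proof}
{\em Step 1.} We claim that $(\ddiv(\phi\cc_*),\Box\psi)\ne0$ for some
$\phi\in C_0^\infty(\Omega)$. If not, $\partial_x\Box\psi=0$ in both halves
$x<1/2$ and $x>1/2$ of $\Omega$. Extending $\psi$ by zero, we then have
\[
\Box\psi=\chi(x)g_1(y)+\chi(x-\tfrac12)g_2(y)\qquad\text{in }\R^2,
\]
where $\chi$ is the characteristic function of $(0,1/2)$ and
$g_1,g_2\in L^2(\R)$ have compact support. The Fourier transforms are
continuous and satisfy
\[
(\xi_2^2-\xi_1^2)\,\hat\psi(\xi)=\hat\chi(\xi_1)
\big(\hat g_1(\xi_2)+e^{-i\xi_1/2}\hat g_2(\xi_2)\big).
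\]
Setting $\xi_1=\xi_2$ and $\xi_1=-\xi_2$, we find that $\hat g_1$ and
$\hat g_2$ vanish outside a discrete set. Hence $\psi=0$, a contradiction.

{\em Step 2.} We scale $\phi$ so that $(\ddiv(\phi\cc_*),\Box\psi)=1$, and
let $C_1=C\delta^{-1}$ be the constant in (\ref{key2}). By density, there
is $v\in C_0^\infty(\Omega)$ with $(\ddiv(\phi\cc_*),\Box v)>3/4$ and
$C_1\|\nabla v-\nabla\psi\|_1<1/4$. For small $h$, (\ref{key3}),
(\ref{key2}), (\ref{Ih}) and (\ref{Ltriv}) give
\[
\tfrac34\le L_h^\phi(I_h\nabla v-\yyy)+L_h^\phi(\yyy)
\le\tfrac14+C_1\|\nabla\psi-\yyy\|_1+C(\delta h)^{-1}\|\Pi_h\rot\yyy\|_0,
\]
which proves the assertion.
\end{proof}

\begin{theorem}
\label{lower}
Let Method \ref{mitc} be used on the meshes $\mathcal C_h(\cc_*,\delta)$,
with $\delta$ fixed, and let $0\ne f\in L^2(\Omega)$. There is
$\epsilon>0$, depending on $f$, $\delta$ and $\nu$, such that
\begin{equation}
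\label{low1}
\err\ge\epsilon\min\{1,h^2/t\}\qquad
\text{for }h\le\epsilon,\quad t\le\epsilon h.
\end{equation}
If $h\to0$ and $t=O(h^2)$, then
\begin{equation}
\label{low2}
\limsup\,(f,w_h)<(f,w_0).
\end{equation}
Thus, when $h$ and $t$ tend to zero, $w_h\to w_0$ in $L^2(\Omega)$ if and
only if $h^2/t\to0$.
\end{theorem}

\begin{proof}
{\em Step 1.} Since $w_0\ne0$, Lemma \ref{obstruction} and (\ref{rotb})
give
\begin{equation}
\label{low3}
\gamma\le\|\nabla w_0-\bbb_h\|_1+Ct^2h^{-2}\|\q_h\|_0.
\end{equation}
By the triangle inequality,
\[
\gamma\le(1+Cth^{-2})\,\err+\|\nabla w_0-\bbb\|_1+Ct^2h^{-2}\|\q\|_0.
\]
If $h$ and $t/h$ are small, the last two terms add up to at most
$\gamma/2$, by (\ref{reg}) and (\ref{limit}). This proves (\ref{low1}).

{\em Step 2.} Let $t=O(h^2)$. By (\ref{low3}), the quantity
\[
D_h=a(\bbb_h-\nabla w_0,\bbb_h-\nabla w_0)+t^2\|\q_h\|_0^2
\]
stays bounded away from zero. We pass to a subsequence along which the
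upper limit in (\ref{low2}) is attained and, by (\ref{stab}), $w_h$ and
$\bbb_h$ converge weakly in $H^1_0$. By (\ref{energy}) the limits are of
the form $w_*$ and $\nabla w_*$, so that $w_*\in H^2_0(\Omega)$. Using
(\ref{energy}) and (\ref{KL}), we obtain
\[
D_h=(f,w_h)-2a(\nabla w_0,\bbb_h)+(f,w_0)\ \to\ (f,w_0)-(f,w_*).
\]
This proves (\ref{low2}). The last assertion follows from (\ref{low2}),
applied to subsequences, and from Theorem \ref{upper} with (\ref{limit}).
\end{proof}

\begin{remark}
The stabilized bilinear element of Lyly, Stenberg and Vihinen \cite{LSV}
replaces $t^2$ by $t^2+\alpha h_K^2$, and the elements of \cite{BNS}
contain the same factor with $t=0$. Theorems \ref{upper} and \ref{lower}
show that this is the right size. The MITC4 element has the order $h$ on
all regular meshes precisely when $t/h$ is bounded away from zero.
\end{remark}

\subsection{Complete locking}

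The error in (\ref{low2}) can be as large as the solution itself, however
small the distortion is.

\begin{theorem}
\label{complete}
For every $f\in C^\infty(\bar\Omega)$ there is an admissible field $\cc$
such that, on the meshes $\mathcal C_h(\cc,\delta)$,
\[
\|w_h\|_1+\|\bbb_h\|_1\le C\Big(h+\frac t{\delta h^2}\Big),
\]
with $C$ independent of $h$, $t$ and $\delta$. For a uniform load one can
take $\cc=\cc_*$.
\end{theorem}

\begin{proof}
{\em Step 1.} We look for $\cc$ with $\Box\ddiv\cc=\mu f$ for some constant
$\mu\ne0$. As $\Box\ddiv\cc_*=120$, this holds for $\cc_*$ if $f$ is a
nonzero constant. In general, we extend $f$ smoothly to $\R^2$ and solve
the wave equation $\Box g=f$ by
\[
g(x,y)=\frac12\int_0^x\!\int_{y-x+s}^{y+x-s}f(s,r)\,dr\,ds+g_0,
\]
with the constant $g_0$ chosen so that $\int_\Omega g=0$. With
$\bar g(y)=\int_0^1g(s,y)\,ds$, the field
\[
\cc=\mu\Big(\int_0^x\big(g(s,y)-\bar g(y)\big)ds,\ \int_0^y\bar g(r)\,dr\Big)
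\]
has the divergence $\mu g$, and it is admissible for small $\mu>0$.

{\em Step 2.} Integration by parts, (\ref{energy}) and (\ref{key1}) give
\[
\mu(f,w_h)=-(\Box\cc,\nabla w_h)
=L_h^1(\bbb_h)+O\big(h\|\bbb_h\|_1+t^2\|\q_h\|_0\big).
\]
By (\ref{Ltriv}) and (\ref{rotb}),
$|L_h^1(\bbb_h)|\le Ct^2(\delta h^2)^{-1}\|\q_h\|_0$. Therefore
\[
a(\bbb_h,\bbb_h)+t^2\|\q_h\|_0^2=(f,w_h)
\le C\Big(h+\frac t{\delta h^2}\Big)\big(\|\bbb_h\|_1+t\|\q_h\|_0\big).
\]
This bounds $\|\bbb_h\|_1+t\|\q_h\|_0$, and (\ref{energy}) then bounds
$\|w_h\|_1$.
\end{proof}

\begin{remark}
Here $\delta$ may depend on $h$. With $\delta=h^m$ and $t\le h^{m+3}$, the
nodes lie within $h^{m+1}$ of the square grid and the computed deflection
is $O(h)$. Hence the macroelement condition of \cite{DHHLR} cannot be
replaced by the requirement that the elements approach parallelograms, or
even squares, at a prescribed rate.
\end{remark}

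\section{Randomly perturbed meshes}
\label{sec:random}
\setcounter{equation}{0}

The meshes above are distorted in a coherent way. In this section we show
that an incoherent distortion does no harm. We fix $0<\delta\le1/10$, keep
the boundary nodes at the grid points, and set
$P_{ij}=Z_{ij}+\delta h\,\xi_{ij}$ at the interior nodes. The $\xi_{ij}$
are independent and uniformly distributed in the unit disc. The constants
may now depend on $\delta$. The proof is in the spirit of Stenberg's
macroelement technique \cite{St}, with macroelements of random size.

\begin{theorem}
\label{random}
For all $h$, $t$ and $f\in L^2(\Omega)$, the expected error satisfies
\[
(\mathbb E\,\err^2)^{1/2}\le Ch\|f\|_0.
\]
\end{theorem}

\begin{proof}
{\em Step 1.} Let $p$ be piecewise constant. For an interior edge $PQ$,
oriented from $P$ to $Q$, let $\omega_{PQ}=-\omega_{QP}$ be the value of
$p$ on its left minus the value on its right. At an interior node $P$ we
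have, by (\ref{G}),
\[
\sum_Q\omega_{PQ}=0,\qquad\sum_Q\omega_{PQ}\,Q=2\GG_P(p).
\]
We write $g_P=h^{-1}|\GG_P(p)|$. Let $Q$ and $Q'$ be two neighbours of $P$,
and let $\ell$ be the signed distance from the line through the other two,
divided by $h$. As $\ell$ is affine,
\begin{equation}
\label{two}
|\omega_{PQ}\,\ell(Q)+\omega_{PQ'}\,\ell(Q')|\le2g_P.
\end{equation}
Any three neighbours of $P$ span a triangle of area at least $h^2/2$, and
so $|\ell(Q)|$ and $|\ell(Q')|$ lie between $1/C$ and $C$. With
$m_P=\max_Q|\omega_{PQ}|$, it follows for every neighbour $Q$ that
\begin{equation}
\label{prop}
m_P\le C(|\omega_{PQ}|+g_P).
\end{equation}

{\em Step 2.} Let $K$ be an element such that its vertices
$P_1,\dots,P_4$, with $P_1$ the lower left one, and their eight further
neighbours are interior nodes. We apply (\ref{two}) at $P_m$ to the two
edges of $K$, and call the corresponding affine function $\ell_m$. Going
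once around $K$, we obtain
\[
|1-H_K|\,|\omega_{P_1P_2}|\le C\sum_{m=1}^4g_{P_m},\qquad
H_K=\prod_{m=1}^4\frac{\ell_m(P_{m-1})}{\ell_m(P_{m+1})}.
\]
The number $H_K$ is a continuous function of twelve of the $\xi_{ij}$, and
this function is the same for all $K$ and $h$. On the square mesh all four
factors equal one. If only the western neighbour of $P_1$ is moved
horizontally, the first factor changes and the others do not. Hence there
is $\epsilon_0>0$ such that $|1-H_K|\ge\epsilon_0$ with probability at
least $\epsilon_0$. We then call $K$ {\em good}. For a good element,
(\ref{prop}) gives $m_{P_1}\le C\sum_mg_{P_m}$.

{\em Step 3.} For each interior edge $e$ we fix an endpoint $P_e$ which is
an interior node. Let $d$ be the distance in the graph of the mesh, and let
$n_e$ be the smallest distance from $P_e$ to the lower left vertex of a
good element. For $n\le2N$, there are at least $n^2/C-C$ elements as in
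Step 2 which have $d(P_e,P_1)<n$ and pairwise disjoint sets of twelve
nodes. By independence,
\begin{equation}
\label{tail}
\mathbb P(n_e\ge n)\le Ce^{-n^2/C},\qquad n\le2N.
\end{equation}
In particular, the probability that there is no good element is at most
$Ch^2$. Since always $\err\le C\|f\|_0$, we may disregard this event, and
we restrict all expectations to its complement.

We use (\ref{prop}) along a shortest path of interior nodes from $P_e$ to a
good element. The jump $\omega_e$ of $p$ across $e$ then satisfies
\[
|\omega_e|\le\sum_PM_{eP}\,g_P,
\]
where $M_{eP}=C^{\,n_e+1}$ if $d(P_e,P)\le n_e+2$, and $M_{eP}=0$
otherwise. By (\ref{tail}),
\begin{equation}
\label{M}
(\mathbb E\,M_{eP}^2)^{1/2}\le Ce^{-d(P_e,P)}.
\end{equation}

{\em Step 4.} By (\ref{Ih}) and the trace inequality,
\[
\Big|\int_e(\bbb-I_h\bbb)\cdot\s\Big|\le\rho_e:=Ch^2|\bbb|_{2,B_e},
\]
where $B_e$ is the part of $\Omega$ within the distance $3h$ from the grid
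point corresponding to $P_e$. The numbers $\rho_e$ are not random. For all
piecewise constant $p$,
\[
|(p,\rot(\bbb-I_h\bbb))|\le\sum_e|\omega_e|\rho_e
\le S\Big(\sum_P|\GG_P(p)|^2\Big)^{1/2},
\]
with $S^2=h^{-2}\sum_P(\sum_eM_{eP}\rho_e)^2$. Thus
$(p,\rot(\bbb-I_h\bbb))$ is a linear functional of the vector
$(\GG_P(p))_P$, with norm at most $S$. By (\ref{nodal}), there is
$\ttt\in\VVh$ such that
\[
\Pi_h\rot\ttt=\Pi_h\rot(\bbb-I_h\bbb),\qquad
\|\ttt\|_1^2\le C\sum_P|\ttt(P)|^2\le CS^2.
\]
Minkowski's inequality, (\ref{M}) and Young's inequality for convolutions
give
\[
\mathbb E\,S^2\le Ch^{-2}\sum_e\rho_e^2\le Ch^2\|\bbb\|_2^2.
\]

{\em Step 5.} Let $\tilde\bbb=I_h\bbb+\ttt$. The tangential edge integrals
of $\bbb-\tilde\bbb$ vanish on the boundary and add up to zero around each
element. They are therefore the increments of some $z\in W_h$, that is,
$R_h(\bbb-\tilde\bbb)=\nabla z$. With $\tilde w=I_hw-z$ we get
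$\tilde\q=R_h\q$. Lemma \ref{strang}, (\ref{Ih}), (\ref{Rh}) and
(\ref{reg}) now give $\err\le C(S+h\|f\|_0)$, and the theorem follows.
\end{proof}

\section{Nearly incompressible elasticity}
\label{sec:elast}
\setcounter{equation}{0}

Let $\Omega$ be the unit square or the unit cube, and let $\FF$ be a square
integrable body force. With the shear modulus normalized to $1/2$, the
displacement $\uu\in H^1_0$ solves
\[
(\eee(\uu),\eee(\vv))+\lambda(\ddiv\uu,\ddiv\vv)=(\FF,\vv)
\qquad\forall\vv\in H^1_0.
\]
As $\lambda\to\infty$, it converges in $H^1$ to the Stokes velocity
$\uu_0$, see \cite{BF}. This is the solenoidal field in $H^1_0$ with
$(\eee(\uu_0),\eee(\vv))=(\FF,\vv)$ for all solenoidal $\vv\in H^1_0$. It
is nonzero unless $\FF$ is a gradient.

Let $\VVh$ consist of the isoparametric bilinear or trilinear fields which
vanish on the boundary. On each element we allow an arbitrary symmetric
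stiffness matrix for the vertex displacements, and we write it as a
bilinear form $k_K$.

\begin{meth}
\label{solid}
Find $\uu_h\in\VVh$ such that $\sum_Kk_K(\uu_h,\vv)=(\FF,\vv)$ for all
$\vv\in\VVh$.
\end{meth}

\begin{assu}
\label{patch}
There is $\kappa>0$, independent of $K$, $h$ and $\lambda$, such that for
all isoparametric fields $\vv$ and all affine fields $\rr$ on $K$,
\begin{align*}
k_K(\rr,\vv)&=(\eee(\rr),\eee(\vv))_K+\lambda(\ddiv\rr,\ddiv\vv)_K
&&\text{(patch test)},\\
k_K(\vv,\vv)&\ge\kappa\|\eee(\vv)\|_{0,K}^2&&\text{(stability)}.
\end{align*}
\end{assu}

These are the usual design requirements for hybrid stress, enhanced strain,
hourglass controlled and virtual elements, cf.\ \cite{BBM}. They obviously
hold for the mean dilatation element, in which $\ddiv$ is replaced by
$\Pi_h\ddiv$.

\begin{lemma}
Under Assumption \ref{patch}, the solution of Method \ref{solid} satisfies
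\begin{equation}
\label{elen}
\|\Pi_h\eee(\uu_h)\|_0^2+\kappa\|\eee(\uu_h)-\Pi_h\eee(\uu_h)\|_0^2
+\lambda\|\Pi_h\ddiv\uu_h\|_0^2\le(\FF,\uu_h).
\end{equation}
\end{lemma}

\begin{proof}
On $K$, let $\rr$ be affine with $\nabla\rr=\Pi_h\nabla\uu_h$. By the patch
test, $k_K(\rr,\uu_h-\rr)=0$, and so
$k_K(\uu_h,\uu_h)=k_K(\rr,\rr)+k_K(\uu_h-\rr,\uu_h-\rr)$. We apply the
patch test to the first term and the stability to the second, and sum over
the elements.
\end{proof}

By (\ref{elen}) and Korn's inequality,
\begin{equation}
\label{elst}
\|\uu_h\|_1^2+\lambda\|\Pi_h\ddiv\uu_h\|_0^2\le C(\FF,\uu_h)\le C\|\FF\|_0^2.
\end{equation}

\begin{remark}
\label{q1p0}
Only (\ref{elen}) is used below. The $Q_1$--$P_0$ approximation of $\uu_0$
satisfies $\Pi_h\ddiv\uu_h=0$ and $\|\eee(\uu_h)\|_0^2=(\FF,\uu_h)$, and
hence (\ref{elen}) with $\kappa=1$ and every $\lambda$. Theorems
\ref{twod} and \ref{threed} therefore hold for it with no condition on
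$\lambda$.
\end{remark}

\subsection{Quadrilaterals}

We write $\vv^\perp=(-v_2,v_1)$, so that $\rot\vv^\perp=\ddiv\vv$.

\begin{theorem}
\label{twod}
Let Assumption \ref{patch} hold on the meshes $\mathcal C_h(\cc_*,\delta)$,
with $\delta$ fixed. If $h\to0$ and $\lambda^{-1}=O(h^2)$, then for every
load $\FF$ which is not a gradient,
\[
\limsup\,(\FF,\uu_h)<(\FF,\uu_0).
\]
In particular, $\uu_h$ does not converge to $\uu_0$ in $L^2$.
\end{theorem}

\begin{proof}
We have $\uu_0^\perp=\nabla\psi$ with $0\ne\psi\in H^2_0(\Omega)$. By Lemma
\ref{obstruction}, applied to $\yyy=\uu_h^\perp$, and Korn's inequality,
\[
D_h=\|\Pi_h\eee(\uu_h)-\eee(\uu_0)\|_0^2
+\kappa\|\eee(\uu_h)-\Pi_h\eee(\uu_h)\|_0^2+\lambda\|\Pi_h\ddiv\uu_h\|_0^2
\]
stays bounded away from zero. We take a subsequence along which the upper
limit is attained and $\uu_h\rightharpoonup\uu_*$ in $H^1_0$. Then
$\Pi_h\eee(\uu_h)\rightharpoonup\eee(\uu_*)$ in $L^2$, and $\uu_*$ is
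solenoidal by (\ref{elst}). From (\ref{elen}),
\[
D_h\le(\FF,\uu_h)-2(\eee(\uu_0),\Pi_h\eee(\uu_h))+(\FF,\uu_0)
\ \to\ (\FF,\uu_0)-(\FF,\uu_*),
\]
which proves the assertion.
\end{proof}

\subsection{Hexahedra}

In three dimensions every layer of elements carries its own checkerboard,
and different layers can be made to impose different constraints. We first
compute the constraint imposed by one layer. The next two lemmas concern
the unit square. For an admissible $\cc$, with $\tau$ as in (\ref{area}),
we set
\[
T\cc=(-\Box c_2,\ \Box c_1)+\tfrac23\nabla\tau.
\]

\begin{lemma}
\label{layer}
On the mesh $\mathcal C_h(\cc,\delta)$, let
$p_{|K}=\sigma_K/(\delta h)-\frac23\tau(Z_K)$. Then, with $C$ depending
only on $\cc$,
\[
|(p,\ddiv\yyy+g)-(T\cc,\yyy)|\le Ch\big(\|\yyy\|_1+\|g\|_0\big)
\qquad\forall(\yyy,g)\in\VVh\times W_h.
\]
\end{lemma}

\begin{proof}
{\em Step 1.} By (\ref{key1}) and integration by parts,
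\[
(p,\ddiv\yyy)=L_h^1(\yyy^\perp)-\tfrac23(\tau,\ddiv\yyy)+O(h)\|\yyy\|_1
=(T\cc,\yyy)+O(h)\|\yyy\|_1.
\]

{\em Step 2.} Let $b_P$ be the basis function of an interior node $P$, and
let $Z$ be the corresponding grid point. Since
$\sum_P|g(P)|\le Ch^{-2}\|g\|_0$, it remains to prove that
$(p,b_P)=O(h^3)$.

For $K\ni P$, let $\triangle_K$ be the triangle spanned by $P$ and its two
neighbours in $K$. The Jacobian of $F_K$ is affine, with the value $|K|$ at
the center and $2|\triangle_K|$ at the vertex mapped to $P$. Integration
over the reference square then gives
\[
\int_Kb_P=\tfrac16\big(|K|+|\triangle_K|\big).
\]
For the sums over the four elements around $P$ we have
\begin{align*}
\sum|\triangle_K|&=\tfrac12(P_{\rm E}-P_{\rm W})\times(P_{\rm N}-P_{\rm S})
=2h^2+O(h^3),\\
\Big|\sum\sigma_K|\triangle_K|\Big|
&=\tfrac12\big|(P_{\rm E}+P_{\rm W}-2P)\times(P_{\rm N}+P_{\rm S}-2P)\big|
=O(\delta^2h^4).
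\end{align*}
The last bound holds because the two factors are $O(\delta h)$ and differ
by $O(\delta h^3)$. Together with (\ref{area}), this yields
\[
\sum\int_Kb_P=h^2+O(h^3),\qquad
\sum\sigma_K\int_Kb_P=\tfrac23\delta h^3\tau(Z)+O(\delta h^4).
\]
Hence the terms of order $h^2$ in $(p,b_P)$ cancel.
\end{proof}

Let $\cc^0,\cc^1,\dots$ be an enumeration of the admissible fields
\[
(\sin kx\cos ly,\ 0),\qquad(0,\ \cos kx\sin ly),
\qquad k,l\in\{0,\pi,2\pi,\dots\}.
\]

\begin{lemma}
\label{total}
If $\yyy\in[H^1_0((0,1)^2)]^2$ and $(T\cc^m,\yyy)=0$ for all $m$, then
$\yyy=\boldsymbol0$.
\end{lemma}

\begin{proof}
With $A=(\eta_1,\cos kx\sin ly)$ and $B=(\eta_2,\sin kx\cos ly)$, the
hypothesis reads
\[
(l^2-k^2)B=\tfrac23\,l\,(kA+lB),\qquad(k^2-l^2)A=\tfrac23\,k\,(kA+lB).
\]
Multiplying by $l$ and $k$, respectively, and subtracting, we get
$(l^2-k^2)(kA+lB)=0$. Thus $A=B=0$ whenever $k\ne l$. Consequently,
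$\int_0^1\eta_1(x,y)\sin ly\,dy$ is a multiple of $\cos lx$. It vanishes at
$x=0$ and hence identically. As $l$ is arbitrary, $\eta_1=0$, and
$\eta_2=0$ follows in the same way.
\end{proof}

We now define the mesh $\mathcal H_h(\delta)$ of the cube. For
$j=1,2,\dots$, let $2^{m(j)}$ be the largest power of two dividing $j$. In
the planes $z=(2j-2)h$ and $z=(2j-1)h$, as long as $z\le1$, we place the
nodes of $\mathcal C_h(\cc^{m(j)},\delta)$, and we connect all nodes as in
the cubic grid. No node is moved by more than $\delta h$. The piecewise
trilinear map from the cubic grid differs from the identity by a map with
Lipschitz constant at most $2\sqrt3\,\delta$, so the meshes are regular.

The layer between the two planes above is said to be of {\em type} $m(j)$,
and it consists of right prisms. The layers of type $m$ recur with the
period $2^{m+2}h$.

\begin{theorem}
\label{threed}
Let Assumption \ref{patch} hold on the meshes $\mathcal H_h(\delta)$, where
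$\delta\in(0,1/10]$ may depend on $h$. If $h\to0$ and
$\lambda\delta^2h^2\to\infty$, then
\[
\|\uu_h\|_1\to0\qquad\text{for every }\FF\in[L^2(\Omega)]^3.
\]
\end{theorem}

\begin{proof}
{\em Step 1.} By (\ref{elst}), $\uu_h$ is bounded in $H^1_0$ and
\begin{equation}
\label{small}
(\delta h)^{-1}\|\Pi_h\ddiv\uu_h\|_0\to0.
\end{equation}
Let $\vv$ be the weak limit of a subsequence. It is solenoidal, and the
subsequence converges strongly in $L^2$. By the first inequality in
(\ref{elst}), it suffices to show that $\vv=\boldsymbol0$.

{\em Step 2.} We fix $m$ and $z_0\in(0,1)$, and let $J_h$ be the union of
the $z$-intervals of those layers of type $m$ which lie below $z_0$. A
prime will denote the first two components of a field. For $z\in J_h$, the
functions $\yyy=\uu_h'(\cdot,z)$ and $g=\partial_zu_{h,3}(\cdot,z)$ belong
to the finite element spaces on $\mathcal C_h(\cc^m,\delta)$, and
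$\ddiv\yyy+g=\ddiv\uu_h(\cdot,z)$.

We integrate the estimate of Lemma \ref{layer} over $J_h$. Since $p$ is
constant on each prism and $|p|\le C/(\delta h)$, we obtain
\[
\Big|\int_{J_h}(T\cc^m,\uu_h'(\cdot,z))\,dz\Big|
\le C(\delta h)^{-1}\|\Pi_h\ddiv\uu_h\|_0+Ch\|\uu_h\|_1,
\]
with $C$ depending only on $m$. The right hand side tends to zero by
(\ref{small}). The characteristic function of $J_h$ converges weakly in
$L^2(0,1)$ to $2^{-m-2}$ times that of $(0,z_0)$. Therefore
\[
\int_0^{z_0}(T\cc^m,\vv'(\cdot,z))\,dz=0.
\]

{\em Step 3.} As $m$ and $z_0$ are arbitrary, Lemma \ref{total} applies to
$\vv'(\cdot,z)$ for almost every $z$, and so $\vv'=\boldsymbol0$. Then
$\partial_zv_3=\ddiv\vv=0$, and the boundary condition gives $v_3=0$.
\end{proof}

\begin{remark}
The proof shows that, on $\mathcal H_h(\delta)$, every $H^1$-bounded
sequence of discretely solenoidal fields tends to zero in $L^2$. The lowest
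eigenvalue of the $Q_1$--$P_0$ Stokes operator therefore tends to infinity,
although these fields make up about two thirds of the dimension of $\VVh$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} D.~N. Arnold, D.~Boffi and R.~S. Falk, {\em Approximation by
quadrilateral finite elements}, Math. Comp., 71 (2002), pp.~909--922.

\bibitem{AF} D.~N. Arnold and R.~S. Falk, {\em A uniformly accurate finite
element method for the Reissner--Mindlin plate}, SIAM J. Numer. Anal., 26
(1989), pp.~1276--1290.

\bibitem{BB} K.-J. Bathe and F.~Brezzi, {\em On the convergence of a
four-node plate bending element based on Mindlin--Reissner plate theory and
a mixed interpolation}, in The Mathematics of Finite Elements and
Applications V, J.~R. Whiteman, ed., Academic Press, 1985, pp.~491--503.

\bibitem{BD} K.-J. Bathe and E.~N. Dvorkin, {\em A four-node plate bending
element based on Mindlin/Reissner plate theory and a mixed interpolation},
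Internat. J. Numer. Methods Engrg., 21 (1985), pp.~367--383.

\bibitem{BBM} L.~Beir\~ao da Veiga, F.~Brezzi and L.~D. Marini, {\em Virtual
elements for linear elasticity problems}, SIAM J. Numer. Anal., 51 (2013),
pp.~794--812.

\bibitem{BNS} L.~Beir\~ao da Veiga, J.~Niiranen and R.~Stenberg, {\em A
family of $C^0$ finite elements for Kirchhoff plates I: Error analysis},
SIAM J. Numer. Anal., 45 (2007), pp.~2047--2071; arXiv:math/0611690.

\bibitem{BF} F.~Brezzi and M.~Fortin, {\em Mixed and Hybrid Finite Element
Methods}, Springer, New York, 1991.

\bibitem{DHHLR} R.~G. Dur\'an, E.~Hern\'andez, L.~Hervella-Nieto,
E.~Liberman and R.~Rodr\'{\i}guez, {\em Error estimates for low-order
isoparametric quadrilateral finite elements for plates}, SIAM J. Numer.
Anal., 41 (2003), pp.~1751--1772.

\bibitem{DL} R.~Dur\'an and E.~Liberman, {\em On mixed finite element
methods for the Reissner--Mindlin plate model}, Math. Comp., 58 (1992),
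pp.~561--573.

\bibitem{JP} C.~Johnson and J.~Pitk\"aranta, {\em Analysis of some mixed
finite element methods related to reduced integration}, Math. Comp., 38
(1982), pp.~375--400.

\bibitem{LSV} M.~Lyly, R.~Stenberg and T.~Vihinen, {\em A stable bilinear
element for the Reissner--Mindlin plate model}, Comput. Methods Appl. Mech.
Engrg., 110 (1993), pp.~343--357.

\bibitem{Ma} R.~H. MacNeal, {\em A theorem regarding the locking of tapered
four-noded membrane elements}, Internat. J. Numer. Methods Engrg., 24
(1987), pp.~1793--1799.

\bibitem{Pi} J.~Pitk\"aranta, {\em On a mixed finite element method for the
Stokes problem in $\R^3$}, RAIRO Anal. Num\'er., 16 (1982), pp.~275--291.

\bibitem{PS} J.~Pitk\"aranta and R.~Stenberg, {\em Error bounds for the
approximation of the Stokes problem using bilinear/constant elements on
irregular quadrilateral meshes}, in The Mathematics of Finite Elements and
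Applications V, J.~R. Whiteman, ed., Academic Press, 1985, pp.~325--334.

\bibitem{SGLG} R.~L. Sani, P.~M. Gresho, R.~L. Lee and D.~F. Griffiths,
{\em The cause and cure (?) of the spurious pressures generated by certain
FEM solutions of the incompressible Navier--Stokes equations: Part 1},
Internat. J. Numer. Methods Fluids, 1 (1981), pp.~17--43.

\bibitem{St} R.~Stenberg, {\em Analysis of mixed finite element methods for
the Stokes problem: a unified approach}, Math. Comp., 42 (1984), pp.~9--23.

\end{thebibliography}

\end{document}
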